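\documentclass[a4paper,11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pf}{\noindent\textbf{Proof:\ }}
\newcommand{\pbox}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Lieb inequalities for the wavelet transform]{Sharp Lieb inequalities for the wavelet transform\\ with arbitrary windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
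\noindent We prove a Lieb inequality for the wavelet transform on the Hardy space that holds for every window. Its constant is an explicit integral of the window, equal to the admissibility constant for $p=2$ and to Kulikov's constant for the Cauchy wavelets. For even $p\geq4$ the inequality is sharp, and equality characterizes the Klauder wavelets. For the other $p>2$ we lose a factor that is smaller than $1.13$ and tends to one as $p\to\infty$. For every real $p\geq 1$ we also find the best bound in terms of the admissibility constant. We then turn to the wavelets attached to the higher hyperbolic Landau levels and compute the exact norm for $p=4$ and for large $p$. The extremals are different in the two cases. For these wavelets, pseudohyperbolic discs are optimal concentration sets when they are small, but not when they are large.
\end{abstract}
\maketitle

\noindent \textbf{MSC2020:} 42C40, 30H10, 26D15, 81R30\\
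\noindent \textbf{Keywords:} wavelet transform, Lieb inequality, Klauder wavelets, hyperbolic Landau levels, concentration estimates, uncertainty principles

\section{Introduction}

Let $W_\psi f$ be the continuous wavelet transform of $f\in H^2(\C^+)$ with window $\psi\in H^2(\C^+)$, and let $d\mu^+(x+is)=s^{-2}dx\,ds$ be the hyperbolic measure on $\C^+$. The subject of this paper is the inequality
\begin{equation}\label{problem}
\int_{\C^+}|W_\psi f|^p\,d\mu^+\leq C(\psi,p)\,\|f\|^p,\qquad p\geq2 .
\end{equation}
For the short-time Fourier transform, Lieb \cite{Li} found a bound that is valid for all windows and becomes an equality for Gaussians. For wavelets, Abreu and Speckbacher \cite{AS} deduced from a theorem of Kulikov \cite{Ku} that the best constant for the \emph{Cauchy wavelet} $\psi_0^\alpha$ is $8\pi/((\alpha+1)p-2)$. They asked for a sharp inequality with a general window and named two obstacles: Kulikov's method needs holomorphic functions, and the affine group is not unimodular. As an intermediate case they proposed the \emph{Laguerre wavelets} $\psi_n^\alpha$, which generate the hyperbolic Landau levels. They also asked whether the optimal concentration theorem of Ramos and Tilli \cite{RT} extends from $n=0$ to $n\geq1$.

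Our main result, Theorem~\ref{main}, states that for \emph{every} $f,\psi\in H^2(\C^+)$ and every even $p\geq 2$,
\begin{equation}\label{intro-main}
\int_{\C^+}|W_\psi f|^p\,d\mu^+\leq N_p(\psi)\,\|f\|^p,\qquad
N_p(\psi):=4\pi\int_0^\infty\|\psi(\,\cdot+iy)\|^p\,dy .
\end{equation}
The number $N_2(\psi)$ is the admissibility constant $C_\psi$, and $N_p(\psi_0^\alpha)$ is Kulikov's constant for every real $p\geq 2$. For even $p\geq4$, equality in \eqref{intro-main} forces $\widehat\psi(t)=c\,t^{\beta/2}e^{-bt}$ with complex $\beta$ and $b$. These are the \emph{Klauder wavelets} \cite{Kl}, which thus take over the role of the Gaussians in Lieb's theorem. For the remaining $p>2$ we prove \eqref{intro-main} with an additional factor $\kappa_p<1.13$, where $\kappa_p=1+O(p^{-2})$. For $0<p<2$ we prove a reverse inequality.

If only the admissibility constant is kept, the best constant can be found for all real exponents. We show in Theorem~\ref{uniform} that
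\[
\int_{\C^+}|W_\psi f|^p\,d\mu^+\leq\frac2p\,C_\psi\,\|\psi\|^{p-2}\|f\|^p,\qquad p\geq2,
\]
that this reverses for $1\leq p\leq 2$, and that $2/p$ cannot be improved. A sharp entropy bound follows.

For the Laguerre wavelets we determine the best constant in \eqref{problem} at $p=4$, for all $n$ and all $\alpha>0$ (Theorem~\ref{L4}):
\[
C(\psi_n^\alpha,4)=\frac{4\pi}{2\alpha+1}\,\frac{(\frac12)_n\,(\alpha+1)_n}{n!\,(\alpha+\frac32)_n}.
\]
Here $(a)_n$ is the rising factorial. The extremals are the translates and dilates of $\psi_0^\alpha$, although the window is $\psi_n^\alpha$. For large $p$ they are the translates and dilates of the window (Theorem~\ref{large-p}). The concentration problem also has two regimes: for $n\geq 1$ the Ramos--Tilli theorem remains true for small sets and fails for large ones (Theorem~\ref{FK}).

The proof of \eqref{intro-main} uses the holomorphy that survives for a general window. At each fixed scale $s$, the function $x\mapsto W_\psi f(x+is)$ extends to a holomorphic function $F_s$ on the upper half plane. We average the Dirichlet integral of $F_s^{p/2}$ over the scales. The resulting quantity obeys a bound that involves only $\|f\|\|\psi\|$, so the modular function plays no part in it. The $L^p$ norm is recovered by integrating this quantity along the windows $\psi(\,\cdot+iy)$.

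The closest earlier result is that of Lieb and Solovej \cite{LS}, who treated even $p$ for the Cauchy window by the Cauchy--Schwarz inequality on a simplex; see also Burbea \cite{Bu}. We use their change of variables. Our equality analysis follows Lukacs' characterization of the gamma law \cite{Lu}. Hardy--Stein integrals appear in the extension of Kulikov's inequality by Brevig, Kulikov, Seip and Zlotnikov \cite{BKSZ}. The proof of Theorem~\ref{uniform} is Lieb's, with Young's inequality applied in the logarithm of the frequency. The results in \cite{Fr,HZ,Ka}, like those in \cite{Ku,NT,RT}, concern windows that lead to holomorphic functions. For general windows, Qiu and Xiong \cite{QX} recently found the sharp Hausdorff--Young inequality on the affine group, which is a different estimate involving Schatten norms. Nicola \cite{Ni} showed that the Faber--Krahn inequality of \cite{NT} fails if the window may vary, so one should not expect a proof of \eqref{intro-main} by comparison of level sets.

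Two questions remain open. We have not removed the factor $\kappa_p$ when $p$ is not even, and we do not know $C(\psi_n^\alpha,p)$ for all $p$.

The paper is organized as follows. Section~\ref{sec:prel} collects the known facts that we need. The Dirichlet integral is studied in Section~\ref{sec:dir}, and the inequalities for general windows are derived in Section~\ref{sec:lieb}. Section~\ref{sec:landau} deals with the higher Landau levels. A computation with Laguerre polynomials is postponed to the Appendix.

\section{Preliminaries}\label{sec:prel}

\subsection{The Continuous Wavelet Transform}

We keep the conventions of \cite{AS}. Thus $\widehat f(\xi)=\int f(t)e^{-i\xi t}dt$, the space $H^2(\C^+)$ consists of the functions in $L^2(\R)$ with spectrum in $\R^+$, and $\|\cdot\|$ is the norm of $L^2(\R)$. For $z=x+is\in\C^+$ we put $\pi(z)\psi(t)=s^{-1/2}\psi((t-x)/s)$ and $W_\psi f(z)=\langle f,\pi(z)\psi\rangle$. Throughout the paper,
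\[
u:=\widehat f/\sqrt{2\pi},\qquad v:=\widehat\psi/\sqrt{2\pi},
\]
so that $\|u\|=\|f\|$ and $\|v\|=\|\psi\|$. Then $W_\psi f(x+is)=F_s(x)$, where
\begin{equation}\label{Fs}
F_s(\zeta):=\sqrt s\int_0^\infty u(\xi)\overline{v(s\xi)}\,e^{i\zeta\xi}\,d\xi,\qquad \im\zeta\geq0 .
\end{equation}
The function $F_s$ is holomorphic in $\C^+$, continuous up to the boundary, and bounded by $\|f\|\|\psi\|$. A window $\psi\neq0$ is \emph{admissible} if $C_\psi:=2\pi\int_0^\infty|v(\eta)|^2\eta^{-1}d\eta$ is finite. In that case $\int|W_\psi f|^2d\mu^+=C_\psi\|f\|^2$.

We abbreviate $\psi_y=\psi(\,\cdot+iy)$. Passing from $\psi$ to $\psi_y$ multiplies $v(\eta)$ by $e^{-y\eta}$ and replaces $F_s(\zeta)$ by $F_s(\zeta+isy)$. In particular $N_2(\psi)=C_\psi$.

A \emph{Klauder wavelet of order $\beta$} is a function with Fourier transform $c\,t^{\beta/2}e^{-bt}$ on $\R^+$, where $c\neq0$, $\re\beta>-1$ and $\re b>0$. If $\psi$ is one of them, then the Klauder wavelets of the same order are exactly the nonzero multiples of $\pi(z)\psi$, $z\in\C^+$.

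\subsection{Laguerre Wavelets}

For $\alpha>0$, the functions given by
\[
\widehat{\psi_n^\alpha}(t)=\sqrt{\frac{2^{\alpha+2}\pi\, n!}{\Gamma(n+\alpha+1)}}\;t^{\alpha/2}e^{-t}L_n^\alpha(2t),\qquad n\in\N_0,
\]
form an orthonormal basis of $H^2(\C^+)$, and $C_{\psi_n^\alpha}=4\pi/\alpha$. In the coordinate $w=(z-i)/(z+i)\in\D$ we have $d\mu^+=4(1-|w|^2)^{-2}dA(w)$, where $dA$ is area measure. The pseudohyperbolic disc $\cD_R$ centered at $i$ is $\{|w|<R\}$. By \cite[Proposition~1]{AS}, there is a smooth unimodular function $\chi_n$, independent of $m$, such that $W_{\psi_n^\alpha}\psi_m^\alpha=\chi_nE_{n,m}$ with
\begin{equation}\label{Enm}
E_{n,m}(re^{i\varphi})=c_{n,m}\,e^{i(m-n)\varphi}\,r^{|m-n|}(1-r^2)^{\frac{\alpha+1}2}P^{(|m-n|,\alpha)}_{\min(n,m)}(1-2r^2).
\end{equation}
The constants $c_{n,m}$ are real and nonzero, with $c_{n,n}=1$ and $c_{n,0}^2=(\alpha+1)_n/n!$. Since $\|\psi_0^\alpha(\,\cdot+iy)\|^2=(1+y)^{-\alpha-1}$, we get
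\begin{equation}\label{cauchy}
\int_{\C^+}|W_{\psi_0^\alpha}\psi_0^\alpha|^p\,d\mu^+=\frac{8\pi}{(\alpha+1)p-2}=N_p(\psi_0^\alpha),\qquad (\alpha+1)p>2 .
\end{equation}

\subsection{The Sharp Hausdorff--Young and Young Inequalities}

For $r>0$, $r\neq1$, let $r'=r/(r-1)$ and $A_r=(r^{1/r}|r'|^{-1/r'})^{1/2}$. If $g\in L^1(\R)$ and $p>2$, then \cite{Be}
\begin{equation}\label{HY}
\int_\R\Big|\int_\R g(\xi)e^{ix\xi}d\xi\Big|^pdx\leq2\pi A_{p'}^p\|g\|_{p'}^p .
\end{equation}
Applying this to the inverse transform gives the opposite inequality for $1<p<2$. If $a,b\geq0$ on $\R$ and $2/m=1+1/r$, then
\begin{equation}\label{Young}
\|a*b\|_r\leq A_m^2A_r^{-1}\|a\|_m\|b\|_m
\end{equation}
for $m,r>1$, and the opposite inequality holds for $0<m,r<1$ \cite{Be,BL}.

\section{A Dirichlet Integral for the Wavelet Transform}\label{sec:dir}

For $f,\psi\in H^2(\C^+)$ and $p>0$ we define, with $F_s$ as in \eqref{Fs},
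\[
\cE_p(f,\psi):=\frac{p^2}{4\pi}\int_0^\infty\!\!\int_{\C^+}|F_s(\zeta)|^{p-2}|F_s'(\zeta)|^2\,dA(\zeta)\,\frac{ds}s .
\]
The integrand is set to zero where $F_s=0$. No admissibility is assumed. We first relate $\cE_p$ to the $L^p$ norm.

\begin{lemma}\label{lem:HS}
Let $p>0$, and suppose that $F_s|_\R\in L^p(\R)$ for almost every $s$. Then
\begin{equation}\label{HS}
\int_{\C^+}|W_\psi f|^p\,d\mu^+=4\pi\int_0^\infty\cE_p(f,\psi_y)\,dy .
\end{equation}
\end{lemma}

\pf A bounded holomorphic function $F$ with boundary values in $L^p(\R)$ lies in $H^p(\C^+)$, and it satisfies the Hardy--Stein identity
\begin{equation}\label{HS0}
\int_\R|F(x)|^pdx=p^2\int_{\C^+}|F(\zeta)|^{p-2}|F'(\zeta)|^2\,\im\zeta\,dA(\zeta).
\end{equation}
We recall the reason. The function $m(y)=\int|F(x+iy)|^pdx$ is bounded. It tends to the left side of \eqref{HS0} as $y\to0$ and to zero as $y\to\infty$. The distributional Laplacian of $|F|^p$ is $p^2|F|^{p-2}|F'|^2$. Integrating it against cutoffs in $x$ that increase to $1$ gives $m''(y)=p^2\int|F|^{p-2}|F'|^2dx$. Hence $m$ is convex and $m(0+)=\int_0^\infty y\,m''(y)\,dy$, which is \eqref{HS0}.

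Now $\cE_p(f,\psi_y)$ is obtained from $\cE_p(f,\psi)$ by restricting the inner integral to $\im\zeta>sy$. Integration in $y$ therefore produces the weight $\im\zeta/s$. By \eqref{HS0}, the right side of \eqref{HS} equals $\iint|F_s(x)|^p\,s^{-2}dx\,ds$. \pbox

For $k\in\N$, let $\Sigma_k=\{\theta\in(\R^+)^k:\theta_1+\dots+\theta_k=1\}$, with the measure $d\theta_1\cdots d\theta_{k-1}$. For $k=1$ this is a point of mass one. We define two functions on $\R^+$ with values in $L^2(\Sigma_k)$ by
\begin{equation}\label{UV}
U(r)(\theta)=r^{\frac{k-1}2}\prod_{j=1}^ku(r\theta_j),\qquad
V(t)(\theta)=t^{\frac{k-1}2}\prod_{j=1}^kv(t\theta_j).
\end{equation}
The substitution $\xi_j=r\theta_j$ has Jacobian $r^{k-1}$, so
\begin{equation}\label{UVnorm}
\int_0^\infty\|U(r)\|^2dr=\|f\|^{2k},\qquad\int_0^\infty\|V(t)\|^2dt=\|\psi\|^{2k}.
\end{equation}

\begin{lemma}\label{lem:Lukacs}
Let $k\geq2$ and $f\neq0$. There is $B\in L^2(\Sigma_k)$ with $U(r)\in\C B$ for almost every $r$ if and only if $f$ is a Klauder wavelet. If its order is $\beta$, then $B$ is a multiple of $(\theta_1\cdots\theta_k)^{\beta/2}$.
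\end{lemma}

\pf Only the necessity needs an argument. Write $U(r)=a(r)B$ with $a\in L^2(\R^+)$. For $\re\zeta>0$ put
\[
L(\zeta)=\int_0^\infty u(\xi)e^{-\zeta\xi}d\xi,\qquad 
\Lambda(\zeta)=\int_0^\infty a(r)\,r^{\frac{k-1}2}e^{-\zeta r}dr .
\]
The substitution $\xi_j=r\theta_j$ gives
\[
L^k=\Lambda\int_{\Sigma_k}B,\qquad (L')^2L^{k-2}=\Lambda''\int_{\Sigma_k}\theta_1\theta_2B .
\]
Neither $L$ nor $L'$ vanishes identically, so both integrals are nonzero. Thus $(L^k)''$ is a constant multiple of $(L')^2L^{k-2}$. This means that $LL''=\lambda(L')^2$ for some $\lambda\in\C$, that is, $(L/L')'=1-\lambda$. For large $\re\zeta$ we conclude that $L=ce^{-b\zeta}$ or $L=c(\zeta+b)^{-\gamma}$, with complex constants.

Since $L$ is square integrable on vertical lines, only the second case can occur, and $\re\gamma>1/2$. By uniqueness of the Laplace transform, $u$ is a multiple of $\xi^{\gamma-1}e^{-b\xi}$. Finally, $u\in L^2$ forces $\re b>0$. \pbox

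For $p\geq2$ we write $p/2=k+\vartheta$ with $k\in\N$ and $0\leq\vartheta<1$, and we set
\[
\kappa_p:=\left(\frac{k+\vartheta}{k^{1-\vartheta}(k+1)^\vartheta}\right)^2 .
\]
For $0<p<2$ we set $\kappa_p:=p^22^{-p}$. Note that $\kappa_p=1$ for even $p$. The error bound for linear interpolation of the logarithm gives $\log\kappa_p\leq1/(4k^2)$ for $p\geq 2$. For $k=1$ the maximum of $\kappa_p$ is $(2/(e\log2))^2$. Hence $\kappa_p<1.13$ for all $p$.

\begin{theorem}\label{thm:dir}
Let $f,\psi\in H^2(\C^+)$ be nonzero. For $p\geq2$,
\begin{equation}\label{dir}
\cE_p(f,\psi)\leq\kappa_p\,\|f\|^p\|\psi\|^p ,
\end{equation}
and for $0<p\leq2$ the opposite inequality holds. If $p\geq4$ is even, then equality holds if and only if $f$ and $\psi$ are Klauder wavelets of the same order.
\end{theorem}

\pf We may assume $\|f\|=\|\psi\|=1$. Let first $p=2k$. By \eqref{Fs} and \eqref{UV},
\begin{equation}\label{Fk}
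F_s(\zeta)^k=\int_0^\infty g_s(r)e^{i\zeta r}dr,\qquad g_s(r)=\sqrt s\,\langle U(r),V(sr)\rangle .
\end{equation}
Plancherel's formula on horizontal lines shows that $\int_{\C^+}|(F_s^k)'|^2dA=\pi\int_0^\infty|g_s(r)|^2r\,dr$. With $t=sr$ we obtain
\begin{equation}\label{key}
\cE_{2k}(f,\psi)=\frac1\pi\int_0^\infty\!\!\int_{\C^+}|(F_s^k)'|^2dA\,\frac{ds}s
=\int_0^\infty\!\!\int_0^\infty|\langle U(r),V(t)\rangle|^2\,dr\,dt .
\end{equation}
By the Cauchy--Schwarz inequality and \eqref{UVnorm}, this is at most $1$, and it equals $1$ when $k=1$. For $k\geq 2$, equality means that $U(r)$ and $V(t)$ are linearly dependent for almost every $(r,t)$. By Fubini's theorem, this happens exactly when almost all values of $U$ and $V$ lie on one line $\C B$. Lemma~\ref{lem:Lukacs} now settles the equality case, because $B$ determines $\beta$.

The case $k=1$ says that $d\nu=\pi^{-1}|F_s'(\zeta)|^2dA(\zeta)\,ds/s$ is a probability measure. By H\"older's inequality, the function
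\[
M(p):=\int|F_s(\zeta)|^{p-2}\,d\nu=\frac4{p^2}\,\cE_p(f,\psi)
\]
is logarithmically convex, and we have just shown that $M(2k)\leq k^{-2}$. If $p/2=k+\vartheta$, it follows that $M(p)\leq k^{-2(1-\vartheta)}(k+1)^{-2\vartheta}$. This is \eqref{dir}. If $0<p<2$, then
\[
1=M(2)\leq M(p)^{\frac2{4-p}}M(4)^{\frac{2-p}{4-p}} .
\]
Hence $M(p)\geq2^{2-p}$, that is, $\cE_p(f,\psi)\geq p^22^{-p}$. \pbox

\section{Lieb Inequalities for General Windows}\label{sec:lieb}

\subsection{The main inequality}

\begin{theorem}[Lieb's inequality for arbitrary wavelets]\label{main}
Let $f,\psi\in H^2(\C^+)$ be nonzero. For $p\geq2$,
\begin{equation}\label{eq:main}
\int_{\C^+}|W_\psi f|^p\,d\mu^+\leq4\pi\,\kappa_p\,\|f\|^p\int_0^\infty\|\psi(\,\cdot+iy)\|^p\,dy ,
\end{equation}
and for $0<p\leq2$ the opposite inequality holds.

Suppose that $p\geq4$ is even, so that $\kappa_p=1$, and that the right side is finite. Then equality holds if and only if $\psi$ is a Klauder wavelet and $f=c\,\pi(z)\psi$ for some $c\in\C$ and $z\in\C^+$.
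\end{theorem}

\pf Let $p\geq2$. If $u$ is bounded, then $F_s|_\R\in L^2\cap L^\infty\subset L^p$ for all $s$. In this case \eqref{eq:main} follows from Lemma~\ref{lem:HS} and from Theorem~\ref{thm:dir} applied to each pair $(f,\psi_y)$. For general $f$ we truncate $u$. The transforms then converge pointwise, and Fatou's lemma gives \eqref{eq:main}.

In the remaining claims we may assume that the left side of \eqref{eq:main} is finite, so that Lemma~\ref{lem:HS} applies to $f$ itself. The case $p\leq2$ then follows from Theorem~\ref{thm:dir}.

For even $p\geq4$, equality holds if and only if $f$ and $\psi_y$ are Klauder wavelets of the same order for almost every $y$. If $e^{-y\eta}v(\eta)=c\,\eta^{\beta/2}e^{-b\eta}$ for one $y$, then $v=c\,\eta^{\beta/2}e^{-(b-y)\eta}$, and $\re b>y$ because $v\in L^2$. So $\psi$ is a Klauder wavelet of order $\beta$. Conversely, if $\psi$ has this form, then so does every $\psi_y$. \pbox

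\begin{remark}
By \eqref{cauchy}, the factor $\kappa_p$ in \eqref{eq:main} cannot be replaced by a number smaller than $1$ for any $p\geq 2$. We conjecture that it can be replaced by $1$. For the Cauchy wavelets this is Kulikov's theorem.
\end{remark}

\subsection{The best bound in terms of the admissibility constant}

Let $\|\psi\|=1$ and $p\geq 2$. Jensen's inequality gives $\|\psi_y\|^p\leq\|\psi_{py/2}\|^2$, and therefore $N_p(\psi)\leq\frac2pC_\psi$. With this larger constant, no additional factor is needed for any $p$.

\begin{theorem}\label{uniform}
Let $\psi$ be admissible and $f\in H^2(\C^+)$. For $p\geq2$,
\[
\int_{\C^+}|W_\psi f|^p\,d\mu^+\leq\frac2p\,C_\psi\|\psi\|^{p-2}\|f\|^p ,
\]
and for $1\leq p\leq2$ the opposite inequality holds. In both cases the constant $2/p$ is best possible.
\end{theorem}

\pf Let $\|f\|=\|\psi\|=1$, $p>2$ and $q=p'$. Put
\[
a(\tau)=e^{\tau/2}|u(e^\tau)|,\qquad b(\tau)=e^{\tau(1/2-1/p)}|v(e^\tau)| .
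\]
We apply \eqref{HY} to \eqref{Fs} and substitute $\xi=e^\tau$, $s=e^\sigma$. All powers of $\xi$ and $s$ cancel, and we find
\[
\int_{\C^+}|W_\psi f|^pd\mu^+\leq2\pi A_q^p\int_\R\Big(\int_\R a(\tau)^q\,b(\tau+\sigma)^q\,d\tau\Big)^{p-1}d\sigma .
\]
Next we use \eqref{Young} with $m=2/q$ and $r=p-1$. The constants are
\[
A_q^p=q^{\frac{p-1}2}p^{-\frac12},\qquad (A_m^2A_r^{-1})^{p-1}=2q^{-\frac p2}(p-1)^{-\frac12},
\]
and their product is $2/p$. As $\|a\|_2=1$, Jensen's inequality yields
\[
\int_{\C^+}|W_\psi f|^pd\mu^+\leq\frac{4\pi}p\Big(\int_0^\infty|v(\eta)|^2\eta^{-2/p}d\eta\Big)^{p/2}
\leq\frac{4\pi}p\int_0^\infty|v(\eta)|^2\frac{d\eta}\eta=\frac2pC_\psi .
\]
For $1<p<2$ each of the three steps reverses. Since $|W_\psi f|\geq|W_\psi f|^p$, the case $p=1$ follows by letting $p\to1$.

For $f=\psi=\psi_0^\alpha$, the integral equals $\frac{2\alpha}{(\alpha+1)p-2}C_\psi$ by \eqref{cauchy}. Letting $\alpha\to\infty$ shows that $2/p$ is best possible. \pbox

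\begin{corollary}
Let $\psi$ be admissible and $\|f\|=\|\psi\|=1$. Then
\[
-\frac1{C_\psi}\int_{\C^+}|W_\psi f|^2\log|W_\psi f|^2\,d\mu^+\geq1,
\]
and the constant $1$ is best possible. If $\int_\Delta|W_\psi f|^2d\mu^+\geq(1-\varepsilon)C_\psi$ with $0<\varepsilon<1$, then
\[
\mu^+(\Delta)\geq C_\psi\,(1-\varepsilon)^{\frac p{p-2}}\Big(\frac p2\Big)^{\frac2{p-2}}\qquad\text{for every }p>2 .
\]
\end{corollary}

\pf For $\delta>0$ we have $-x\log x\geq(x-x^{1+\delta})/\delta$. By Theorem~\ref{uniform}, the entropy is thus at least $1/(1+\delta)$, and we let $\delta\to0$. Differentiating \eqref{cauchy} at $p=2$ shows that the entropy equals $1+1/\alpha$ for $f=\psi=\psi_0^\alpha$. The last claim follows from H\"older's inequality, which gives $(1-\varepsilon)C_\psi\leq(2C_\psi/p)^{2/p}\mu^+(\Delta)^{1-2/p}$. \pbox

\section{Optimal Bounds on Higher Landau Levels}\label{sec:landau}

In this section $\alpha>0$ and $\psi=\psi_n^\alpha$.

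\subsection{The exponent four}

We expand the function $V$ from \eqref{UV} for $k=2$, identifying $\Sigma_2$ with $(0,1)$. The numbers $\omega_j$ below are a hyperbolic version of Haldane's pseudopotentials \cite{Ha} for a contact interaction. They are computed in the Appendix.

\begin{proposition}\label{prop:exp}
There are real orthonormal functions $B_0,\dots,B_n$ in $L^2(0,1)$, with $B_0$ a multiple of $(\theta(1-\theta))^{\alpha/2}$, and real functions $b_0,\dots,b_n$ such that
\[
V(t)=\sum_{j=0}^nb_j(t)B_j,\qquad 2\pi\int_0^\infty b_j(t)b_l(t)\frac{dt}t=\omega_j\delta_{j,l},
\]
where $\omega_0>0$ and
\begin{equation}\label{omega}
\frac{\omega_j}{\omega_0}=\frac{(\frac12)_j(-n)_j}{j!\,(\frac12-n)_j}\cdot\frac{(\alpha+\frac12)_j}{(\alpha+1)_j}\cdot\frac{(n+\alpha+1)_j}{(n+\alpha+\frac32)_j}.
\end{equation}
\end{proposition}

\begin{theorem}\label{L4}
For all $n\in\N_0$ and $f\in H^2(\C^+)$,
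\[
\int_{\C^+}|W_{\psi_n^\alpha}f|^4\,d\mu^+\leq\frac{4\pi}{2\alpha+1}\,\frac{(\frac12)_n(\alpha+1)_n}{n!\,(\alpha+\frac32)_n}\,\|f\|^4 .
\]
Equality holds if and only if $f=c\,\pi(z)\psi_0^\alpha$ for some $c\in\C$ and $z\in\C^+$.
\end{theorem}

\pf We apply Plancherel's formula to \eqref{Fk} with $k=2$ and then use Proposition~\ref{prop:exp}:
\[
\int_{\C^+}|W_\psi f|^4d\mu^+=2\pi\int_0^\infty\!\!\int_0^\infty|\langle U(r),V(t)\rangle|^2dr\,\frac{dt}t
=\sum_{j=0}^n\omega_j\int_0^\infty|\langle U(r),B_j\rangle|^2dr .
\]
For $1\leq j\leq n$, the first factor in \eqref{omega} equals
\[
\prod_{i=1}^j\frac{1-\frac1{2i}}{1-\frac1{2(n-j+i)}}\leq1,
\]
and the other two are smaller than $1$. So $\omega_j<\omega_0$. By Bessel's inequality and \eqref{UVnorm}, the integral is at most $\omega_0\|f\|^4$, with equality exactly when $U(r)\in\C B_0$ almost everywhere. For $f\neq 0$, Lemma~\ref{lem:Lukacs} shows that this means that $f$ is a Klauder wavelet of order $\alpha$.

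To evaluate $\omega_0$ we take $f=\psi_0^\alpha$. By \eqref{Enm},
\[
\omega_0=4\pi\Big(\frac{(\alpha+1)_n}{n!}\Big)^2\int_0^1\rho^{2n}(1-\rho)^{2\alpha}d\rho
=\frac{4\pi}{2\alpha+1}\,\frac{(\frac12)_n(\alpha+1)_n}{n!\,(\alpha+\frac32)_n}.
\]
\pbox

\subsection{Large exponents and optimal sets}

Let now $n\geq1$. The letters $c,C$ denote positive constants that depend only on $n$ and $\alpha$. We write $E=E_{n,n}$. By \eqref{Enm}, $E^2$ is a smooth function of $|w|^2$, with value $1$ and negative derivative at $0$, and it tends to zero as $|w|\to1$. For $w\neq0$, Bessel's inequality gives $E^2\leq1-|E_{n,0}|^2<1$. Consequently,
\begin{equation}\label{Ebound}
E(w)^2\leq1-c|w|^2,\qquad w\in\D .
\end{equation}

Let $\|f\|=1$. As in \cite{GGRT}, we expand $f$ around a point where its transform is largest. The function $|W_\psi f|^2$ vanishes at infinity, by \eqref{Enm} and uniform approximation. So it attains its maximum, which we call $1-\varepsilon^2$, $\varepsilon\geq 0$. After a translation, a dilation and a change of phase, the maximum is at $w=0$ and
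\[
f=\sqrt{1-\varepsilon^2}\,\psi+\varepsilon h,\qquad h\perp\psi,\quad\|h\|=1 .
\]
With $H=\overline{\chi_n}\,W_\psi h$ we have
\begin{equation}\label{split}
|W_\psi f|^2=(1-\varepsilon^2)E^2+D,\qquad D=2\varepsilon\sqrt{1-\varepsilon^2}\,E\re H+\varepsilon^2|H|^2 .
\end{equation}
By \eqref{Enm}, $H$ has mean zero on every circle $|w|=r$, and $H(0)=0$. Moreover $|H|\leq1$. The map $z\mapsto\pi(z)\psi$ is smooth with values in $H^2(\C^+)$, so the first two derivatives of $H$ are bounded near $0$, uniformly in $h$. Finally $\nabla D(0)=0$, because both $|W_\psi f|^2$ and $E^2$ have a maximum at $0$. It follows that
\begin{equation}\label{Dbound}
|H(w)|\leq C|w|,\qquad|D(w)|\leq C\varepsilon|w|^2,\qquad w\in\D .
\end{equation}

\begin{lemma}\label{lem:level}
Let $I_f(t)=\int_{\C^+}(|W_\psi f|^2-t)_+\,d\mu^+$. There is $t_0=t_0(n,\alpha)\in(0,1)$ such that
\[
I_f(t)\leq I_\psi(t)-c\,\varepsilon^2(1-t)^2\qquad\text{whenever }\|f\|=1\text{ and }t_0\leq t<1 .
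\]
\end{lemma}

\pf Let $\tau=1-t$ be small. The set $S=\{E^2>1-\tau/2\}$ has measure at least $c\tau$, so $I_\psi(t)\geq c\tau^2$. If $\varepsilon^2\geq\tau$, then $I_f(t)=0$ and we are done.

Let $\varepsilon^2<\tau$ and $g=(1-\varepsilon^2)E^2-t$. We have $g_+\leq(E^2-t)_+$ everywhere. On $S$ the difference is $\min(E^2-t,\varepsilon^2E^2)\geq\varepsilon^2/2$. Therefore
\[
\int g_+\,d\mu^+\leq I_\psi(t)-c\,\varepsilon^2\tau .
\]
We now integrate the elementary inequality
\[
(g+D)_+\leq g_++D\,\mathbf 1_{\{g>0\}}+|D|\,\mathbf 1_{\{|g|\leq|D|\}} .
\]
By \eqref{Ebound} and \eqref{Dbound}, $g+|D|\leq\tau-(c-C\sqrt\tau)|w|^2$. So the last two terms are supported in a disc $|w|^2\leq C\tau$, on which $|H|^2\leq C\tau$ and $|D|\leq C\varepsilon\tau$.

The set $\{g>0\}$ is radial, so the integral of $D$ over it equals $\varepsilon^2\int_{\{g>0\}}|H|^2d\mu^+\leq C\varepsilon^2\tau^2$. On the same disc, $g$ has slope at most $-c$ as a function of $|w|^2$. Hence $\{|g|\leq|D|\}$ has measure at most $C\varepsilon\tau$, and the last term contributes at most $C\varepsilon^2\tau^2$. Altogether,
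\[
I_f(t)\leq I_\psi(t)-c\,\varepsilon^2\tau+C\varepsilon^2\tau^2,
\]
which proves the claim for small $\tau$. \pbox

\begin{theorem}\label{large-p}
There is $p_0=p_0(n,\alpha)$ such that, for all real $p\geq p_0$ and all $f\in H^2(\C^+)$,
\[
\int_{\C^+}|W_{\psi_n^\alpha}f|^pd\mu^+\leq4\pi\|f\|^p\int_0^1(1-\rho)^{\frac{(\alpha+1)p}2-2}\,\big|P_n^{(0,\alpha)}(1-2\rho)\big|^p\,d\rho .
\]
Equality holds if and only if $f$ is a multiple of $\pi(z)\psi_n^\alpha$ for some $z\in\C^+$.
\end{theorem}

\pf Normalize $f$ as above, so that the right side is $\int|E|^pd\mu^+$. Let $\lambda=p/2\geq2$. For $0\leq x\leq1$ we split
\[
x^\lambda=\lambda(\lambda-1)\int_0^1(x-t)_+\,t^{\lambda-2}dt=\Phi_0(x)+\Phi_1(x),
\]
where $\Phi_0$ is the part with $t\leq t_0$. By Lemma~\ref{lem:level}, for large $\lambda$,
\[
\int\big(\Phi_1(|W_\psi f|^2)-\Phi_1(E^2)\big)d\mu^+\leq-c\,\varepsilon^2\lambda(\lambda-1)\int_{t_0}^1(1-t)^2t^{\lambda-2}dt\leq-\frac{c\,\varepsilon^2}\lambda .
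\]
Both $\Phi_0'$ and $\Phi_0''$ take values between $0$ and $K:=\lambda^2t_0^{\lambda-2}$. Put $\delta=|W_\psi f|^2-E^2$. The mixed term in \eqref{split} has mean zero on circles, so $\int\Phi_0'(E^2)\,\delta\,d\mu^+\leq KC_\psi\varepsilon^2$. Also
\[
\int\delta^2d\mu^+\leq4C_\psi\|f-\psi\|^2\leq8C_\psi\varepsilon^2 .
\]
Taylor's formula for $\Phi_0$ now gives
\[
\int|W_\psi f|^pd\mu^+-\int|E|^pd\mu^+\leq\Big(5C_\psi\lambda^2t_0^{\lambda-2}-\frac c\lambda\Big)\varepsilon^2 .
\]
The bracket is negative for large $\lambda$, and $\varepsilon=0$ means $f=\psi$. \pbox

We call a set $\Delta$ \emph{optimal} if it maximizes $\sup_{\|f\|=1}\int_\Delta|W_\psi f|^2d\mu^+$ among all sets of the same hyperbolic measure. For $n=0$, every pseudohyperbolic disc is optimal \cite{RT}.

\begin{theorem}\label{FK}
Let $n\geq1$.
\begin{enumerate}
\item[(i)] There is $R_0=R_0(n,\alpha)>0$ with the following property. If $\mu^+(\Delta)=\mu^+(\cD_R)$ with $0<R\leq R_0$, and $\|f\|=1$, then
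\[
\int_\Delta|W_{\psi_n^\alpha}f|^2d\mu^+\leq4\pi\int_0^{R^2}(1-\rho)^{\alpha-1}P_n^{(0,\alpha)}(1-2\rho)^2\,d\rho .
\]
Equality holds if and only if, for some $z\in\C^+$, $f$ is a multiple of $\pi(z)\psi_n^\alpha$ and $\Delta$ is a pseudohyperbolic disc centered at $z$, up to a null set.
\item[(ii)] Let $R_1\in(0,1)$ be the smallest positive zero of $r\mapsto P_n^{(0,\alpha)}(1-2r^2)$. No pseudohyperbolic disc of radius $R\in(R_1,1)$ is optimal.
\end{enumerate}
\end{theorem}

\pf (i) Normalize $f$ as above, moving $\Delta$ accordingly, and let $t$ be the value of $E^2$ on $|w|=R$. If $R$ is small, then $t\geq t_0$, and $\{E^2>t\}=\cD_R$ by \eqref{Ebound} and the monotonicity of $E^2$ near $0$. Lemma~\ref{lem:level} gives
\[
\int_\Delta|W_\psi f|^2d\mu^+\leq t\,\mu^+(\Delta)+I_f(t)\leq t\,\mu^+(\cD_R)+I_\psi(t)=\int_{\cD_R}E^2\,d\mu^+ ,
\]
which is the stated bound. Equality in the second step means $\varepsilon=0$. Equality in the first step then means that $\Delta=\cD_R$ up to a null set.

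(ii) It suffices to consider $\cD_R$. The functions $E_{n,m}$, $m\in\N_0$, are orthogonal on $\cD_R$, and the numbers $\int_{\cD_R}|E_{n,m}|^2d\mu^+$ have the finite sum $\mu^+(\cD_R)$. Hence the largest concentration on $\cD_R$ is attained by some $f=\psi_m^\alpha$. The function $E_{n,m}$ has a zero inside $\cD_R$, namely at the center if $m\neq n$ and on $|w|=R_1$ if $m=n$. It is nonzero at some point outside the closure of $\cD_R$. Exchanging small neighborhoods of equal measure around these two points strictly increases the concentration. \pbox

\section{Appendix}

The expansion below is a special case of the Clebsch--Gordan decomposition for $SU(1,1)$; see \cite{KV}. We derive it directly.

\medskip
\noindent\textbf{Proof of Proposition~\ref{prop:exp}:}
Put $x=2t\theta$, $y=2t(1-\theta)$, $T=x+y$ and $\sigma=(x-y)/T$. Up to a positive constant,
\[
V(t)(\theta)=T^{\alpha+\frac12}e^{-T/2}(1-\sigma^2)^{\alpha/2}L_n^\alpha(x)L_n^\alpha(y).
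\]
Let $p_l$ be the orthonormal polynomials for the probability measure $\nu_\alpha$ on $(-1,1)$ with density proportional to $(1-\sigma^2)^\alpha$. We define $B_j$ as the $L^2(0,1)$-normalization of $(1-\sigma^2)^{\alpha/2}p_{2j}(\sigma)$. The normalizing factor does not depend on $j$.

The measure $(xy)^\alpha e^{-x-y}dx\,dy$ is a multiple of $T^{2\alpha+1}e^{-T}dT\,d\nu_\alpha(\sigma)$. So the functions
\[
T^l\,p_l(\sigma)\,L_m^{2\alpha+2l+1}(T),\qquad l,m\in\N_0,
\]
are orthogonal with respect to it. They are polynomials in $(x,y)$ of degree $l+m$, and by counting dimensions, those with $l+m\leq N$ span all polynomials of degree at most $N$. The product $L_n^\alpha(x)L_n^\alpha(y)$ has degree $2n$ and is orthogonal to all polynomials of lower degree. Its expansion therefore contains only terms with $l+m=2n$. Write $(1-\sigma^2)^n=\sum_{j=0}^ne_jp_{2j}(\sigma)$. Comparing the homogeneous parts of degree $2n$, we find
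\[
4^n(n!)^2L_n^\alpha(x)L_n^\alpha(y)=\sum_{j=0}^ne_j\,m_j!\,T^{2j}p_{2j}(\sigma)L_{m_j}^{\gamma_j}(T),
\]
where $m_j=2n-2j$ and $\gamma_j=2\alpha+4j+1$. Thus, up to a factor independent of $j$,
\[
b_j(t)=e_j\,m_j!\;T^{\gamma_j/2}e^{-T/2}L_{m_j}^{\gamma_j}(T).
\]
For $j<l$, the function $b_jb_l/t$ is $T^{\gamma_j}e^{-T}L_{m_j}^{\gamma_j}(T)$ times a polynomial of degree at most $m_j-1$, so its integral vanishes. For $j=l$ we use
\[
\int_0^\infty T^{\gamma-1}e^{-T}L_m^\gamma(T)^2\,dT=\frac{\Gamma(m+\gamma+1)}{\gamma\,m!},
\]
which is the identity $C_{\psi_m^\gamma}=4\pi/\gamma$. It gives
\begin{equation}\label{omega1}
\frac{\omega_j}{\omega_0}=\frac{e_j^2}{e_0^2}\,\frac{\gamma_0}{\gamma_j}\,\frac{(2n+2\alpha+2)_{2j}}{(-2n)_{2j}} .
\end{equation}

It remains to compute $e_j$. The standard formulas for Gegenbauer polynomials \cite[Chapter~18]{NIST} read
\[
p_{2j}(\sigma)=\sqrt{d_j}\;{}_2F_1\big(-j,\,j+\alpha+\tfrac12;\,\alpha+1;\,1-\sigma^2\big),\qquad
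d_j=\frac{\gamma_j}{\gamma_0}\,\frac{(2\alpha+1)_{2j}}{(2j)!} .
\]
Since $\int(1-\sigma^2)^kd\nu_\alpha=(\alpha+1)_k/(\alpha+\frac32)_k$, we obtain
\[
\frac{e_j}{e_0}=\sqrt{d_j}\;{}_3F_2\left(\begin{matrix}-j,\ j+\alpha+\frac12,\ n+\alpha+1\\ \alpha+1,\ n+\alpha+\frac32\end{matrix};1\right)
=\sqrt{d_j}\,\frac{(\frac12)_j(-n)_j}{(\alpha+1)_j(n+\alpha+\frac32)_j}.
\]
The last step is the Pfaff--Saalsch\"utz formula \cite[(16.4.3)]{NIST},
\[
{}_3F_2(-j,a,b;\,c,\,1+a+b-c-j;\,1)=\frac{(c-a)_j(c-b)_j}{(c)_j(c-a-b)_j}.
\]
Inserting $e_j/e_0$ in \eqref{omega1} and using $(2a)_{2j}=4^j(a)_j(a+\frac12)_j$ yields \eqref{omega}. \pbox

\begin{thebibliography}{99}

\bibitem{AS} L.~D. Abreu and M.~Speckbacher. Donoho-Logan large sieve principles for the wavelet transform. arXiv:2210.13056.

\bibitem{Be} W.~Beckner. Inequalities in Fourier analysis. \emph{Ann. of Math.} 102 (1975), 159--182.

\bibitem{BL} H.~J. Brascamp and E.~H. Lieb. Best constants in Young's inequality, its converse, and its generalization to more than three functions. \emph{Adv. Math.} 20 (1976), 151--173.

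\bibitem{BKSZ} O.~F. Brevig, A.~Kulikov, K.~Seip and I.~Zlotnikov. Contractive Hardy--Littlewood inequalities in the Dirichlet range. arXiv:2510.14333.

\bibitem{Bu} J.~Burbea. Sharp inequalities for holomorphic functions. \emph{Illinois J. Math.} 31 (1987), 248--264.

\bibitem{Fr} R.~L. Frank. Sharp inequalities for coherent states and their optimizers. arXiv:2210.14798.

\bibitem{GGRT} J.~G\'omez, A.~Guerra, J.~P.~G. Ramos and P.~Tilli. Stability of the Faber--Krahn inequality for the short-time Fourier transform. \emph{Invent. Math.} 236 (2024), 779--836.

\bibitem{HZ} R.~van Haastrecht and G.~Zhang. Wehrl inequalities for matrix coefficients of holomorphic discrete series. arXiv:2412.18382.

\bibitem{Ha} F.~D.~M. Haldane. Fractional quantization of the Hall effect: a hierarchy of incompressible quantum fluid states. \emph{Phys. Rev. Lett.} 51 (1983), 605--608.

\bibitem{Ka} D.~Kalaj. The Gromov--Ros conjecture for rank-one symmetric spaces of noncompact type. arXiv:2607.20055.

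\bibitem{Kl} J.~R. Klauder. Path integrals for affine variables. In \emph{Functional Integration: Theory and Applications}, Plenum, 1980.

\bibitem{KV} H.~T. Koelink and J.~Van der Jeugt. Convolutions for orthogonal polynomials from Lie and quantum algebra representations. \emph{SIAM J. Math. Anal.} 29 (1998), 794--822.

\bibitem{Ku} A.~Kulikov. Functionals with extrema at reproducing kernels. \emph{Geom. Funct. Anal.} 32 (2022), 938--949.

\bibitem{Li} E.~H. Lieb. Integral bounds for radar ambiguity functions and Wigner distributions. \emph{J. Math. Phys.} 31 (1990), 594--599.

\bibitem{LS} E.~H. Lieb and J.~P. Solovej. Wehrl-type coherent state entropy inequalities for $SU(1,1)$ and its $AX+B$ subgroup. arXiv:1906.00223.

\bibitem{Lu} E.~Lukacs. A characterization of the gamma distribution. \emph{Ann. Math. Statist.} 26 (1955), 319--324.

\bibitem{Ni} F.~Nicola. On the concentration of the ambiguity function on centered balls. arXiv:2611.31326.

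\bibitem{NT} F.~Nicola and P.~Tilli. The Faber--Krahn inequality for the short-time Fourier transform. \emph{Invent. Math.} 230 (2022), 1--30.

\bibitem{NIST} F.~W.~J. Olver, D.~W. Lozier, R.~F. Boisvert and C.~W. Clark (eds.). \emph{NIST Handbook of Mathematical Functions}. Cambridge University Press, 2010.

\bibitem{QX} H.~Qiu and X.~Xiong. Noncommutative sharp Hausdorff--Young inequality. arXiv:2609.10424.

\bibitem{RT} J.~P.~G. Ramos and P.~Tilli. A Faber--Krahn inequality for wavelet transforms. \emph{Bull. London Math. Soc.} 55 (2023), 2018--2034.

\end{thebibliography}

\end{document}
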